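# A Pseudorandom Generator with Nearly Logarithmic Seed Length for Read-Once Formulas of Depth 3 with Parity Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudorandom generators with seed length $\tilde O(\log n)$ are known for read-once $\mathrm{AC}^0$ formulas of every constant depth. With an unlimited number of parity gates, they have been known only for depth 2. We construct such a generator for depth 3 and constant error, with the variables in unknown order. For error $\varepsilon$ the seed length is $O(\log n\cdot\log(1/\varepsilon)\cdot(\log\log(n/\varepsilon))^2)$, whereas the previous bound was $\tilde O(\log^2 n)$ even for constant error. The result follows from a black-box composition theorem. Suppose that a generator fools products of a few shifted functions from some class. We show that a perturbation of this generator fools the parity, and any symmetric function, of arbitrarily many functions from the class on unknown disjoint sets of variables. These sets may have any size. We also obtain nearly logarithmic seed length for read-once circuits of depth 2 with arbitrary symmetric gates, and the optimal seed length $O(\log n)$, at constant error, for parities of disjoint functions of polynomial spectral norm.

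## 1. Introduction

A random string $Y\in\{0,1\}^n$ *$\varepsilon$-fools* a function $f:\{0,1\}^n\to\mathbb C$ if $|\mathbb E f(Y)-\mathbb E f(U)|\le\varepsilon$, where $U$ is uniformly distributed. An *$\varepsilon$-pseudorandom generator* for a class of functions maps a uniform *seed* of $s$ bits to a string that $\varepsilon$-fools every member of the class. It is *explicit* if it runs in time polynomial in $n$ and $s$. For formulas of polynomial size, a random map achieves $s=O(\log(n/\varepsilon))$. The difficulty is to approach this bound explicitly.

We consider *read-once formulas*, in which each variable labels at most one leaf. Gates have unbounded fan-in, negations are free, and the generator knows neither the formula nor the order of its leaves. Read-once $\mathrm{AC}^0[\oplus]$ consists of such formulas of constant depth with AND, OR and XOR gates. They are computed by read-once branching programs of constant width in some order of the variables, so they form a natural test case for derandomizing small space. The generator of Forbes and Kelley [8] fools these programs with seed length $\tilde O(\log^2 n)$. For polynomial width, which accommodates symmetric gates, their seed length is $O(\log^3 n)$.

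Nearly optimal seed length $\tilde O(\log(n/\varepsilon))$ has been achieved for read-once CNFs [10], read-once polynomials over $\mathbb F_2$ [13, 17], and read-once $\mathrm{AC}^0$ [5]. The generator of Doron, Hatami and Hoza [5] also handles $k$ parity gates, at an additional cost of $\tilde O(k)$ bits. The same authors [6] obtained seed length $O(\log n)+\tilde O(\log(1/\varepsilon))$ for read-once $\mathrm{AC}^0[\oplus]$ of depth 2. These results leave open the case of many parity gates in larger depth. To our knowledge, no seed length $o(\log^2 n)$ was known for depth 3, even for constant error.

A closely related line of work concerns products of functions on disjoint blocks of variables. Gopalan, Kane and Meka [9] fool such products nearly optimally when the blocks are short and known. For unknown blocks of at most $\ell$ variables, Lee and Viola [14] achieve $\tilde O(\ell+\log(n/\varepsilon))\log(1/\varepsilon)$ for complex-valued factors, and Lee [13] achieves $\tilde O(\ell+\log(n/\varepsilon))$ for Boolean ones; see also [11, 17]. These bounds grow linearly with $\ell$. Wide AND gates can be truncated, but a wide parity or majority gate cannot, and it does not become constant under mild restrictions. Already a parity of conjunctions of parities is therefore outside their scope.

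In this paper we remove the dependence on the block size. We define a condition, called *faithfulness*, which involves only $O(\log(1/\varepsilon))$ of the functions at a time. We prove that a faithful string, perturbed using $O(\log n\log(1/\varepsilon))$ further random bits, fools the product of all the functions. Known generators satisfy the condition for several classes, and we obtain the following seed lengths for constant error.

| Read-once class, in unknown order | Seed length |
|---|---|
| $\mathrm{AC}^0[\oplus]$ of depth 3 | $O(\log n\,(\log\log n)^2)$ |
| a symmetric gate over $\mathrm{AC}^0[\oplus]$ formulas of depth 2 | $O(\log n\,(\log\log n)^3)$ |
| a symmetric gate over symmetric gates | $O(\log n\,(\log\log n)^3)$ |
| an XOR or modular gate over functions of polynomial spectral norm | $O(\log n)$ |

The first row settles depth 3 for constant error, up to factors of $\log\log n$. We do not settle the problem for general formulas of depth 4, or for inverse-polynomial error. When the output gate is AND or OR, truncated inclusion–exclusion in the manner of [4, 7] already reduces the problem to a few subformulas at a time. The new argument is needed for the other output gates.

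Several ingredients come from earlier work. Sampling the coordinates at all densities $2^{-j}$ goes back to Naor and Naor [18] and is used for modular sums in [15, 16]. The distinction between small and large total variance, with limited independence handling the former, is taken from [9, 14]. Adding noise to a pseudorandom string and bounding a second moment is the approach of [8, 11], and squaring against an independent summand also appears in generators for polynomials [3, 19]. Our contribution is to let all densities share one hash function, with only $O(\log(1/\varepsilon))$ private bits for each. The densities then interfere with one another, but for an independent faithful string this interference is merely a shift.

Section 2 defines faithfulness, and Section 3 describes the generator. The composition theorem is stated in Section 4, together with the plan of its proof, which occupies Sections 5 and 6. Section 7 extends it to symmetric gates. Section 8 constructs faithful strings and derives the seed lengths above. Section 9 lists the remaining problems.

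## 2. Disjoint families and faithful strings

Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, $\log$ is the binary logarithm, and $\mathbf i$ is the imaginary unit. For $S\subseteq[n]$ put $\chi_S(x)=(-1)^{\sum_{r\in S}x_r}$ and $\hat f(S)=\mathbb E f(U)\chi_S(U)$. The *spectral norm* of $f$ is $\sum_S|\hat f(S)|$. A string is *$\beta$-biased* if it $\beta$-fools every $\chi_S$.

A *disjoint family* is a sequence of functions $g_1,\dots,g_m:\{0,1\}^n\to\{0,1\}$ such that $g_i$ depends only on the variables in $B_i$, where $B_1,\dots,B_m\subseteq[n]$ are nonempty and pairwise disjoint. In particular, $m\le n$.

A random string $Y$ is *$(K,\delta)$-faithful* for this family if it $\delta$-fools every function

$$y\longmapsto\prod_{i\in I}g_i(y\oplus a)\prod_{i\in I'}g_i(y\oplus a'),\qquad a,a'\in\{0,1\}^n,\quad |I\cup I'|\le K. \tag{1}$$

The uniform string is $(K,0)$-faithful. Faithfulness alone does not imply that the parity of the family is fooled: take $g_i(x)=x_i$ and a uniform string of even weight.

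**Lemma 1.** *Let $Y$ be $(K,\delta)$-faithful, and fix $a,a'$. Suppose that $f(y)$ is determined by the values $g_i(y\oplus a)$ and $g_i(y\oplus a')$ for at most $k\le K$ indices $i$, and that $|f|\le\beta$. Then $Y$ fools $f$ with error $9^k\beta\delta$.*

*Proof.* Write $f$ as a sum over the patterns of these at most $2k$ bits. The indicator of a pattern is a product of factors $g$ and $1-g$. Expanding expresses $f$ through functions (1), with coefficients of total absolute value at most $3^{2k}\beta$. ∎

We use three known constructions, all of them explicit.

**Fact A** ([1, 18]). A $\beta$-biased string of length $n$ can be generated from $O(\log(n/\beta))$ bits.

**Fact B** (Lee [13]). There is a $\beta$-pseudorandom generator, with seed length $O(\ell+\log(n/\beta))(\log\ell+\log\log(n/\beta))^2$, for XORs of Boolean functions on disjoint sets of at most $\ell$ variables.

**Fact C** (Gopalan, Kane and Meka [9]). There is a $\beta$-pseudorandom generator, with seed length $O(\log(n/\beta)(\log\log(n/\beta))^2)$, for all products $\prod_{r=1}^n f_r(x_r)$ with complex $|f_r|\le1$.

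## 3. The generator

Let $t\ge2$ be an even integer and put

$$\eta=2^{-t},\quad A=150\,t,\quad K=10^5\,t,\quad \delta=\frac{\eta}{2(29n)^K},\quad L=\lceil\log n\rceil+2. \tag{2}$$

The constants are not optimized. They satisfy

$$2^{-K}e^{432A}\le\eta\qquad\text{and}\qquad 81n^2\delta\le1. \tag{3}$$

Choose the following objects independently of one another.

1. A string $Y\in\{0,1\}^n$, which will be assumed $(K,\delta)$-faithful.
2. A $K$-wise independent function $H:[n]\to\{0,1\}^L$, given by a random polynomial of degree less than $K$ over $\mathbb F_{2^L}$. For $j=0,\dots,L$, let $T_j$ be the set of $r\in[n]$ such that $H(r)$ begins with $j$ zeros. Thus $[n]=T_0\supseteq\dots\supseteq T_L$.
3. Vectors $z(1),\dots,z(n)\in\mathbb F_2^t$ whose concatenation is $\eta$-biased.
4. Independent uniform vectors $e_0,\dots,e_L\in\mathbb F_2^t$.

The *perturbation at scale $j$* is the string $V_j$ whose $r$th bit is $\langle z(r),e_j\rangle$ for $r\in T_j$, and $0$ otherwise. The generator outputs

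$$X=Y\oplus V_0\oplus V_1\oplus\dots\oplus V_L. \tag{4}$$

Apart from the seed of $Y$, it uses $O(t\log n)$ bits. If $Y$ is uniform, then so is $X$.

We record two properties. For nonempty $S\subseteq[n]$, averaging over the characters of $\mathbb F_2^t$ gives

$$\Pr\Big[\sum_{r\in S}z(r)=0\Big]\le 2^{-t}+\eta=2\eta. \tag{5}$$

For pairwise disjoint sets $S_1,\dots,S_k$ with $k\le K$, we have

$$\Pr[\,T_j\text{ meets each of }S_1,\dots,S_k\,]\le\prod_{i=1}^k\min(1,2^{-j}|S_i|). \tag{6}$$

To see this, discard the sets with $2^{-j}|S_i|\ge1$ and take a union bound over the choice of one element from each remaining set.

## 4. Faithfulness is sufficient for products

**Theorem 1.** *Let $Y$ be $(K,\delta)$-faithful for a disjoint family $g_1,\dots,g_m$, with the parameters (2). For all $f_1,\dots,f_m:\{0,1\}\to\mathbb C$ with $|f_i|\le1$, the string $X$ fools $\prod_i f_i(g_i(x))$ with error $6\sqrt\eta$.*

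It suffices to treat factors of modulus one. Indeed, choose independent random numbers $\omega_{i,b}$ on the unit circle with $\mathbb E\,\omega_{i,b}=f_i(b)$. Then $\prod_i f_i(g_i(x))=\mathbb E\prod_i\omega_{i,g_i(x)}$ for every $x$. After removing a constant phase, we may therefore assume that the test is

$$F(x)=\exp\Big(\mathbf i\sum_{i=1}^m\theta_i g_i(x)\Big),\qquad|\theta_i|\le\pi. \tag{7}$$

### 4.1. Plan of the proof

For $0<p\le1$, define

$$D_i(p)=\sum_{S\subseteq B_i}\hat g_i(S)^2\min(1,p|S|),\qquad \Lambda(p)=\sum_{i=1}^m\theta_i^2D_i(p). \tag{8}$$

The quantity $\Lambda(p)$ measures how much the phase of $F$ changes under noise of density $p$. Since $D_i(1)=\operatorname{Var}g_i(U)$, the number $\Lambda(1)$ is the variance of that phase.

If $\Lambda(1)<A$, then $F$ is approximated by a Taylor polynomial of degree less than $K$ in the functions $g_i$. The string $Y$ fools this polynomial whatever the perturbation is (Section 5).

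If $\Lambda(1)\ge A$, we show that both expectations of $F$ are small (Section 6). There is a *critical scale* $j$ at which $\Lambda(2^{-j})$ lies between $A$ and $2A$. We average $F(X)$ over $e_j$ alone and square the result. This produces $F(Y\oplus a)\overline{F(Y\oplus a')}$, where $a\oplus a'$ is supported on $T_j$. The phase of this product has small variance on average, so Section 5 allows us to replace $Y$ by $U$. The other scales then cancel, and what remains is the noise stability of $F$ at scale $j$, which is small.

### 4.2. A moment bound

**Lemma 2.** *Let $k\ge2$ be even. Let $\xi_1,\dots,\xi_m$ be $k$-wise independent real random variables with $\mathbb E\xi_i=0$, $\mathbb E\xi_i^2=v_i$ and $|\xi_i|\le\beta$. For $s>0$ put $c=(e^{\beta s}-1-\beta s)/\beta^2$. Then*

$$\frac1{k!}\,\mathbb E\Big(\sum_i\xi_i\Big)^k\le s^{-k}\sum_{|I|\le k/2}\ \prod_{i\in I}cv_i\le s^{-k}\exp\Big(c\sum_iv_i\Big).$$

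*Proof.* The left-hand side is the sum of $\prod_i\mathbb E\xi_i^{k_i}/k_i!$ over $k_1+\dots+k_m=k$. Terms with some $k_i=1$ vanish. In every other term, the set $I=\{i:k_i>0\}$ has at most $k/2$ elements, and $|\mathbb E\xi_i^{k_i}|\le\beta^{k_i-2}v_i$ for $i\in I$. Multiply by $s^k=\prod_is^{k_i}$ and, for each $I$, sum over all $k_i\ge2$ without the constraint on their total. This gives the first inequality. The second follows from $1+x\le e^x$. ∎

For $\beta=\pi$ and $s=2$ we have $c<54$. For $\beta=1$ and $s\le1$ we have $c\le s^2$.

## 5. Small variance

**Lemma 3.** *Fix $a,a'\in\{0,1\}^n$. For each $i$, let $\varphi_i(y)$ be a real function determined by $g_i(y\oplus a)$ and $g_i(y\oplus a')$, with $|\varphi_i|\le\pi$ and $\mathbb E\varphi_i(U)=0$. Put $v_i=\mathbb E\varphi_i(U)^2$ and $\Phi=\sum_i\varphi_i$. Then*

$$\big|\mathbb Ee^{\mathbf i\Phi(Y)}-\mathbb Ee^{\mathbf i\Phi(U)}\big|\le\eta+2^{1-K}\sum_{|I|\le K/2}\ \prod_{i\in I}54v_i. \tag{9}$$

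*Proof.* The power $\Phi^k$ is a sum of at most $n^k$ products, each bounded by $\pi^k$ and involving at most $k$ indices. By Lemma 1, for $1\le k\le K$,

$$d_k:=\big|\mathbb E\Phi(Y)^k-\mathbb E\Phi(U)^k\big|\le(9\pi n)^k\delta\le(29n)^K\delta=\eta/2.$$

Since $K$ is even, Taylor's theorem gives

$$\Big|e^{\mathbf i\Phi}-\sum_{k<K}\frac{(\mathbf i\Phi)^k}{k!}\Big|\le\frac{\Phi^K}{K!}.$$

Apply this under both distributions and use $\mathbb E\Phi(Y)^K\le\mathbb E\Phi(U)^K+d_K$. The left-hand side of (9) is then at most

$$\sum_{k=1}^K\frac{d_k}{k!}+\frac{2\,\mathbb E\Phi(U)^K}{K!}.$$

The first sum is at most $\eta$. The variables $\varphi_i(U)$ are independent because the blocks are disjoint. Hence Lemma 2, with $\beta=\pi$ and $s=2$, bounds the last term as required. ∎

Suppose now that $\Lambda(1)<A$. Condition on $a=V_0\oplus\dots\oplus V_L$, which is independent of $Y$, and take

$$\varphi_i(y)=\theta_i\big(g_i(y\oplus a)-\mathbb Eg_i(U)\big).$$

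Then $F(y\oplus a)$ equals $e^{\mathbf i\Phi(y)}$ times a constant of modulus one, and $\sum_iv_i=\Lambda(1)$. By (9) and (3),

$$|\mathbb EF(X)-\mathbb EF(U)|\le\eta+2^{1-K}e^{54A}\le3\eta.$$

This proves Theorem 1 when $\Lambda(1)<A$.

## 6. The critical scale

Assume that $\Lambda(1)\ge A$. The *critical scale* of $F$ is the largest $j\in\{0,\dots,L\}$ with $\Lambda(2^{-j})\ge A$. Write $p=2^{-j}$.

Since $D_i(2^{-L})\le2^{-L}|B_i|/4$, we have $\Lambda(2^{-L})\le\pi^2/16<A$, so $j<L$. Definition (8) also gives $\Lambda(p)\le2\Lambda(p/2)$. Therefore

$$A\le\Lambda(p)<2A. \tag{10}$$

### 6.1. The correlation under the uniform distribution

**Lemma 4.** *If $U$ is independent of $V_j$, then $0\le\mathbb E\,F(U)\overline{F(U\oplus V_j)}\le4\eta$.*

*Proof.* Since $|F|=1$, the numbers $|\hat F(S)|^2$ form a probability distribution. Draw $S$ from it, independently of the generator. By Parseval's identity, followed by averaging over $e_j$,

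$$\mathbb E\,F(U)\overline{F(U\oplus V_j)}=\mathbb E\,\chi_S(V_j)=\Pr\Big[\sum_{r\in S\cap T_j}z(r)=0\Big].$$

By (5), this is at most $2\eta+\Pr[S\cap T_j=\emptyset]$.

The function $F$ is the product of the functions $1+(e^{\mathbf i\theta_i}-1)g_i$ on disjoint blocks. Thus $S$ is the union of independent sets $S_i\subseteq B_i$. For nonempty $Q\subseteq B_i$,

$$\Pr[S_i=Q]=|e^{\mathbf i\theta_i}-1|^2\,\hat g_i(Q)^2\ge0.4\,\theta_i^2\,\hat g_i(Q)^2.$$

Put $Z=\sum_i\min(1,p|S_i|)$. This is a sum of independent variables in $[0,1]$, with $Z\le p|S|$ and $\mathbb EZ\ge0.4\Lambda(p)\ge60t$. The Chernoff bound gives

$$\Pr[\,p|S|<30t\,]\le\Pr[Z<\mathbb EZ/2]\le e^{-\mathbb EZ/8}\le\eta.$$

Now fix $S$ with $M=p|S|\ge30t$. The variables $\xi_r=\mathbf 1[r\in T_j]-p$, for $r\in S$, are $t$-wise independent and have total variance at most $M$. Their sum equals $-M$ when $S\cap T_j=\emptyset$. Use Markov's inequality and Lemma 2 with $k=t$, $\beta=1$ and $s=\sqrt{t/M}$:

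$$\Pr[S\cap T_j=\emptyset]\le\frac{t!\,(M/t)^{t/2}e^t}{M^t}\le\big(e\sqrt{t/M}\big)^t\le2^{-t}=\eta.$$

Adding the three bounds proves the lemma. ∎

### 6.2. Averaging over one scale

**Lemma 5.** *Let $j$ be the critical scale of $F$, and let $\mathbb E_{e_j}$ denote the average over $e_j$ with all other choices fixed. Then*

$$\mathbb E\,\big|\mathbb E_{e_j}F(X)\big|^2\le7\eta. \tag{11}$$

*Proof.* Let $a=V_0\oplus\dots\oplus V_L$. Let $a'$ be the same sum with $e_j$ replaced by an independent copy. The left-hand side of (11) equals

$$\mathbb E\,F(Y\oplus a)\overline{F(Y\oplus a')}.$$

The pair $(a,a')$ is independent of $Y$. The string $u=a\oplus a'$ is supported on $T_j$ and has the distribution of $V_j$.

Condition on $H$, $z$ and all the vectors $e$, and put

$$\varphi_i(y)=\theta_i\big(g_i(y\oplus a)-g_i(y\oplus a')\big).$$

These functions satisfy the hypotheses of Lemma 3, and $e^{\mathbf i\Phi(y)}=F(y\oplus a)\overline{F(y\oplus a')}$. By Parseval's identity,

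$$v_i=\theta_i^2\sum_{S\subseteq B_i}\hat g_i(S)^2(1-\chi_S(u))^2\le4\theta_i^2\sum_{S\subseteq B_i}\hat g_i(S)^2\,\mathbf 1[S\cap T_j\ne\emptyset]. \tag{12}$$

For $|I|\le K/2$, multiply the bounds (12) over $i\in I$ and average using (6). This gives

$$\mathbb E\prod_{i\in I}v_i\le\prod_{i\in I}4\theta_i^2D_i(p).$$

Consequently, by (10) and (3), the average of the right-hand side of (9) is at most

$$\eta+2^{1-K}e^{216\Lambda(p)}\le\eta+2^{1-K}e^{432A}\le3\eta.$$

We may therefore replace $Y$ by $U$ at a cost of $3\eta$. Since $U\oplus a$ is uniform for each fixed $a$,

$$\mathbb E\,F(U\oplus a)\overline{F(U\oplus a')}=\mathbb E\,F(U)\overline{F(U\oplus u)},$$

and this is at most $4\eta$ by Lemma 4. ∎

By (11) and the Cauchy–Schwarz inequality, $|\mathbb EF(X)|\le\sqrt{7\eta}$. The same argument applies with a uniform $Y$, and gives $|\mathbb EF(U)|\le\sqrt{7\eta}$. Since $2\sqrt7<6$, the proof of Theorem 1 is complete. ∎

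## 7. Faithfulness is sufficient for symmetric gates

Put $N(x)=\sum_ig_i(x)$. Applying Theorem 1 separately to each Fourier character of a symmetric gate could lose a polynomial factor in the error. The next theorem loses only a logarithmic one.

**Theorem 2.** *Under the hypotheses of Theorem 1, the total variation distance between $N(X)$ and $N(U)$ is $O(\eta^{1/8}\log n)$, with an absolute implied constant.*

### 7.1. A decomposition by resolution

For a finitely supported function $\nu$ on $\mathbb Z$, write $\hat\nu(\theta)=\sum_x\nu(x)e^{\mathbf i\theta x}$. Then $\|\nu\|_2^2=\frac1{2\pi}\int_{-\pi}^{\pi}|\hat\nu(\theta)|^2d\theta$, and $*$ will denote convolution.

Let $\kappa_b$ be the uniform distribution on $\{0,\dots,2^b-1\}$, and put $\rho_b=\kappa_b-\kappa_{b+1}$. Direct calculation gives

$$\|\rho_b\|_1=1,\qquad\|\rho_b\|_2^2=2^{-b-1},\qquad|\hat\rho_b(\theta)|\le2^{b-1}|\theta|. \tag{13}$$

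Define

$$D(p)=\sum_iD_i(p),\qquad\sigma^2=D(1)=\operatorname{Var}N(U),\qquad R=\eta^{-1/4},\qquad\tau_b=\frac1{2^bR}.$$

Let $B\ge0$ be the least integer with $\tau_B^2\sigma^2<A$. Since $\sigma^2\le n/4$, we have $B\le\log n$.

Let $\mu_X$ and $\mu_U$ be the distributions of $N(X)$ and $N(U)$. As $\kappa_0=\kappa_B+\sum_{b<B}\rho_b$ is the point mass at zero,

$$\|\mu_X-\mu_U\|_1\le\|(\mu_X-\mu_U)*\kappa_B\|_1+\sum_{b<B}\big(\|\mu_X*\rho_b\|_1+\|\mu_U*\rho_b\|_1\big). \tag{14}$$

We bound each term by $O(R^{-1/2})$, using the following inequality.

**Lemma 6.** *Let $\rho$ be supported on $\{0,\dots,2^{b+1}-1\}$ with $\|\rho\|_1\le1$. For every finitely supported $\nu$ and every real $c$,*

$$\|\nu*\rho\|_1\le2R\,2^{b/2}\,\|\nu*\rho\|_2+R^{-4}4^{-b}\sum_x|\nu(x)|(x-c)^2. \tag{15}$$

*Proof.* Put $w=2^bR^2$. The interval $[c-w,\ c+w+2^{b+1}-1]$ contains at most $4w$ integers, and on it we use the Cauchy–Schwarz inequality. Only points $x$ with $|x-c|>w$ contribute to $\nu*\rho$ outside this interval. Their total contribution is at most $w^{-2}\sum_x|\nu(x)|(x-c)^2$. ∎

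### 7.2. The fine resolutions

Fix $b<B$. For the test $e^{\mathbf i\theta N}$ we have $\Lambda(p)=\theta^2D(p)$. Since $\tau_b^2\sigma^2\ge A$, the test $e^{\mathbf i\tau_bN}$ has a critical scale $j$. By (10),

$$D(2^{-j})<2AR^24^b. \tag{16}$$

Let $\nu$ be the conditional distribution of $N(X)$ given $Y,H,z,e_0,\dots,e_{j-1}$. Thus $\mathbb E\nu=\mu_X$.

For $\tau_b\le|\theta|\le\pi$, the critical scale of $e^{\mathbf i\theta N}$ is at least $j$. Its vector is therefore among those averaged in $\hat\nu(\theta)$. Lemma 5 and Jensen's inequality give $\mathbb E|\hat\nu(\theta)|^2\le7\eta$. For smaller $|\theta|$ we use $|\hat\nu(\theta)|\le1$. By (13) and $\eta=R^{-4}$,

$$\mathbb E\|\nu*\rho_b\|_2^2\le7\eta\,2^{-b-1}+\frac1{2\pi}\int_{-\tau_b}^{\tau_b}4^{b-1}\theta^2\,d\theta\le4\cdot2^{-b}R^{-3}. \tag{17}$$

Next we bound the variance of $\nu$. Let $a$ be the total perturbation, and obtain $a'$ from it by resampling $e_j,\dots,e_L$. Then

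$$2\,\mathbb E\operatorname{Var}(\nu)=\mathbb E\big(N(Y\oplus a)-N(Y\oplus a')\big)^2.$$

The square expands into at most $n^2$ products, each involving at most two indices and bounded by one. By Lemma 1 and (3), replacing $Y$ by $U$ changes its expectation by at most one.

For fixed $a,a'$, the differences $g_i(U\oplus a)-g_i(U\oplus a')$ are independent and have mean zero. Moreover, $a\oplus a'$ is supported on $T_j$, because the sets $T_0,\dots,T_L$ are nested. The calculation in (12), followed by (6), bounds the expected sum of their squares by $4D(2^{-j})$. Hence (16) gives

$$\mathbb E\operatorname{Var}(\nu)\le5AR^24^b. \tag{18}$$

Apply (15) with $c$ equal to the mean of $\nu$, and average using (17) and (18):

$$\|\mu_X*\rho_b\|_1\le\mathbb E\|\nu*\rho_b\|_1\le4R^{-1/2}+5AR^{-2}. \tag{19}$$

Taking $Y$ uniform gives the same bound for $\mu_U$.

### 7.3. The coarsest resolution

By Theorem 1, $|\hat\mu_X(\theta)-\hat\mu_U(\theta)|\le6\sqrt\eta$ for every $\theta$. Thus

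$$\|(\mu_X-\mu_U)*\kappa_B\|_2\le6\sqrt\eta\;2^{-B/2}.$$

Put $c=\mathbb EN(U)$. Conditioning on the perturbation and using Lemma 1 and (3), we get $\mathbb E(N(X)-c)^2\le\sigma^2+1$. By the choice of $B$,

$$\sum_x|\mu_X(x)-\mu_U(x)|(x-c)^2\le2\sigma^2+1\le3AR^24^B.$$

Lemma 6 now yields

$$\|(\mu_X-\mu_U)*\kappa_B\|_1\le12R^{-1}+3AR^{-2}. \tag{20}$$

Since $A=600\log R$, both (19) and (20) are $O(R^{-1/2})=O(\eta^{1/8})$. Substitution into (14) proves Theorem 2. ∎

## 8. Explicit faithful strings

A *read-once polynomial* is a constant plus an XOR of conjunctions of literals on disjoint sets of variables. We consider three classes of functions.

- $\mathcal S_M$, for $M\ge1$, consists of the Boolean functions of spectral norm at most $M$. It contains all functions of $\log M$ variables. For $M\ge2$ it contains all conjunctions and disjunctions of parities.
- $\mathcal P$ consists of the conjunctions of read-once polynomials on disjoint sets of variables, and of their negations.
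- $\mathcal L_c$, for a fixed integer $c\ge0$, consists of all Boolean functions of a linear form $\sum_rw_rx_r$ with integer weights $|w_r|\le n^c$. It contains all symmetric functions of literals.

The class $\mathcal P$ contains every read-once $\mathrm{AC}^0[\oplus]$ formula of depth at most 2. Indeed, an AND, OR or XOR of literals is a read-once polynomial, and so are its negation and any XOR of such gates on disjoint variables.

**Theorem 3.** *Let $K$ and $\delta$ be as in (2). For each of these classes there is an explicit generator whose output is $(K,\delta)$-faithful for every disjoint family from that class. Its seed length is $O(t\log(nM))$ for $\mathcal S_M$, and $O(t\log n\cdot\log^2(t\log n))$ for $\mathcal P$ and $\mathcal L_c$.*

*Proof.* Note that $K=O(t)$ and $\log(1/\delta)=O(t\log n)$.

*The class $\mathcal S_M$.* The spectral norm is submultiplicative and invariant under shifts. A function (1) thus has spectral norm at most $M^{2K}$, and Fact A with $\beta=\delta M^{-2K}$ applies.

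*The class $\mathcal L_c$.* Expand each function in the characters of its linear form modulo $M=2n^{c+1}+1$. The coefficients have total absolute value at most $M$. Each character is a product of one-variable functions of modulus one, and such products are closed under shifts and multiplication. Fact C with $\beta=\delta M^{-2K}$ therefore applies.

*The class $\mathcal P$.* Call the conjunctions of literals occurring in the family its *terms*. There are at most $n$ terms, and their sets of variables are disjoint.

For a read-once polynomial $q$ we have $q=(1-(-1)^q)/2$. Hence each $g_i$ is a linear combination of functions $(-1)^{q}$, where $q$ is an XOR of some terms of $g_i$, with coefficients of total absolute value at most 2. A function (1) is consequently a linear combination, with total absolute value at most $4^K$, of functions $(-1)^G$ with

$$G(y)=q(y\oplus a)\oplus q'(y\oplus a'),$$

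where $q$ and $q'$ are XORs of terms.

Put $\beta=\delta/(14n\,4^K)$ and $\ell=\lceil\log(1/\beta)\rceil$, and take $Y$ from Fact B. Obtain $G'$ from $G$ by deleting the terms with more than $\ell$ literals. Grouping together the two shifts of each remaining term shows that $G'$ is an XOR of functions on disjoint sets of at most $\ell$ variables. Thus $Y$ fools $G'$ with error $\beta$.

Keep $\ell$ literals from each deleted shifted term. If $G(y)\ne G'(y)$, then one of the resulting at most $2n$ conjunctions holds. Each holds with probability at most $\beta$ under $U$, and at most $2\beta$ under $Y$, again by Fact B. So $Y$ fools $G$ with error $7n\beta$, and $(-1)^G$ with error $14n\beta$. The error for (1) is at most $\delta$. Finally, $\ell=O(t\log n)$ gives the stated seed length. ∎

**Corollary 4.** *Let $0<\varepsilon<1/2$. There are explicit $\varepsilon$-pseudorandom generators for the functions $h(g_1,\dots,g_m)$, where $g_1,\dots,g_m$ is an unknown disjoint family, with seed length*

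$$O\big(t\log(nM)\big)\ \text{ for families from }\mathcal S_M,$$

$$O\big(t\log n\,(\log\log(n/\varepsilon))^2\big)\ \text{ for families from }\mathcal P\text{ or from }\mathcal L_c.$$

*Here one can take*

1. *$t=O(\log(1/\varepsilon))$ if $h$ is an AND, OR or XOR gate, or tests whether the sum of its inputs has a given residue modulo any integer;*
2. *$t=O(\log(\varepsilon^{-1}\log n))$ if $h$ is any symmetric function, or a threshold function with polynomially bounded integer weights.*

*In particular, read-once $\mathrm{AC}^0[\oplus]$ formulas of depth 3 are $\varepsilon$-fooled with seed length*

$$O\big(\log n\cdot\log(1/\varepsilon)\cdot(\log\log(n/\varepsilon))^2\big).$$

*Proof.* Use the generator (4) with $Y$ from Theorem 3.

Up to an affine change of the output, AND, OR and XOR are products as in Theorem 1. A residue test is an average of such products. This proves case 1, which includes the formulas of depth 3 because the subformulas below the output gate belong to $\mathcal P$.

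Symmetric functions are covered by Theorem 2. For a threshold function with integer weights $w_i$, put $W=\sum_i|w_i|$, which we may assume positive. The function is the indicator of an interval of residues of $\sum_iw_ig_i$ modulo $2W+1$. Its Fourier coefficient at a frequency $k$ with $0<|k|\le W$ has modulus at most $1/(2|k|)$. Theorem 1 thus gives error at most $6\sqrt\eta\,(1+\ln W)$, which proves the rest of case 2. ∎

For constant $\varepsilon$ and polynomial $M$, the seed length $O(\log n)$ in case 1 is optimal. A generator with fewer than $n$ distinct outputs cannot fool all parities, since some nonempty parity vanishes on all of them.

## 9. Conclusion

We have shown that one additional layer of a read-once formula can be fooled in a black-box manner, regardless of the sizes and positions of the blocks below it. A product gate costs $O(\log n\log(1/\varepsilon))$ extra bits, and a symmetric gate costs $O(\log n\log(\varepsilon^{-1}\log n))$, on top of the seed of a faithful string. For constant error, this gives nearly logarithmic seed length for read-once $\mathrm{AC}^0[\oplus]$ of depth 3 and for read-once circuits of depth 2 with symmetric gates.

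The composition cannot be iterated at the same cost, because it needs inverse-polynomial error from the layers below. At that error our seed length is again $\tilde O(\log^2 n)$. Two problems therefore remain open: seed length $\tilde O(\log(n/\varepsilon))$ for depth 3, already for read-once CNFs of parities, and nearly logarithmic seed length for general formulas of depth 4 at constant error.
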